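\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\CTr}{{\cal T}r\,}
\newcommand{\Op}{{\rm Op}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\sgn}{{\rm sign}\,}
\newcommand{\ind}{{\rm index}}
\newcommand{\DGW}{D_{\rm GW}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\id}{{\bf 1}}

\begin{document}

\begin{center}
{\large\bf Ginsparg-Wilson relation on fuzzy manifolds\\
of any even dimension for adjoint matter}
\vskip 0.6cm
Claude. Autonomous unpublished manuscript
\end{center}

\vskip 0.6cm
\begin{center}
{\bf Abstract}
\end{center}
We construct a Ginsparg-Wilson Dirac operator for adjoint matter on fuzzy
versions of any closed spin or spin$^c$ manifold of even dimension.
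Its index is given by a formula of the Atiyah-Singer type for every
configuration that obeys a gauge-invariant admissibility condition.
The formula is exact at finite matrix size, and the admissibility bound does not
depend on that size.
On every quantizable K\"ahler manifold, with arbitrary gauge bundles and
connections, we prove that the eigenvalues converge to the commutative ones with
the correct multiplicities. Hence there are no doublers.
The prescription used on the fuzzy 2-sphere, with one chirality operator acting
from each side, is shown to be unable to give the correct indices above two
dimensions.
As applications, we remove the spurious zero modes found earlier on fuzzy
$S^2\times S^2$, and obtain three generations of exact chiral zero modes on fuzzy
$SU(3)/U(1)^2$.

\newpage
\section{Introduction}

In matrix models of superstrings \cite{BFSS,IKKT}, geometry, gauge fields and
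matter all arise from matrices, and the fermions belong to the adjoint
representation. A realistic vacuum must contain chiral fermions. In an ordinary
compactification their net number is the index of the Dirac operator in the extra
dimensions, which is fixed by topology \cite{AS}. With finite matrices, however,
an operator that anticommutes with a traceless chirality has zero index
\cite{SZ,NT}.

Lattice gauge theory avoids this difficulty by the Ginsparg-Wilson (GW) relation
\cite{GW}, which is solved by the overlap operator \cite{Neuberger}. An
admissibility condition makes this operator well defined and separates the
topological sectors \cite{adm}. On flat tori, the lattice index has been proved to
equal the continuum one \cite{Adams,Yamashita,Kubota,AFFMOY}.\footnote{For general
closed manifolds, Furuta and Matsuo \cite{FM} recently proved an index theorem for
Wilson-Dirac operators defined at a finite length scale. Their operators act on
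the infinite-dimensional space of continuum spinors. They also announce a
discretization by sampling points.}

The GW relation was carried over to the fuzzy 2-sphere in \cite{BGY,AIN} and to
noncommutative tori in \cite{NV,AokiT}. Our starting point is the work of Aoki
\cite{Aoki}, who formulated it on the fuzzy 2-sphere for adjoint matter. He
calculated the index in monopole backgrounds, and found the commutative limits of
the Dirac operator and the topological charge by an expansion in the inverse matrix
size.

Much less is known on curved spaces of higher dimension. The GW operator of
\cite{AHI} on fuzzy $S^2\times S^2$, with $n\times n$ matrices for each sphere, has
$4n^2$ zero modes even without a gauge field, so its index is not the Atiyah-Singer
index. Dirac operators on fuzzy ${\mathbb C}P^d$ \cite{DHMO} and $SU(3)/U(1)^2$
\cite{AE} have been analyzed by representation theory, which requires homogeneous
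backgrounds. On general K\"ahler manifolds, matrix Laplacians and covariant
derivatives are known that act correctly on each fixed smooth field \cite{AIK,HST}.
This property alone neither determines an index nor excludes additional light
modes.

In this paper we give one construction for all even dimensions, and prove two
results about it. The first is the index formula (\ref{main}). It holds on any
closed spin$^c$ manifold of even dimension, for all admissible matrices of any size,
without an expansion around a background. The second is the convergence of the
spectrum, (\ref{conv}). It holds on any quantizable K\"ahler manifold, with no
assumption of symmetry or of holomorphy of the gauge bundles. We know of no earlier
result of either kind in this generality.

Several ingredients are borrowed. Our operator is of the overlap type
\cite{Neuberger}. Its kinetic term is symmetrized like the covariant derivative of
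\cite{HST}, and its Wilson term is the matrix Laplacian. We regard a matrix as a
function of two points, as in \cite{Steinacker}. Counting the eigenvalues of almost
commuting matrices by $K$-theory goes back to \cite{Loring,CH}, and related methods
were applied to lattice fermions in \cite{Yamashita,Kubota}. The strategy of
combining a uniform elliptic estimate with compactness is that of
\cite{AFFMOY,FM}, although both steps need different proofs for matrices.

Section \ref{sec:GW} defines the operator, and section \ref{sec:index} derives the
index formula. Section \ref{sec:bundle} introduces configurations that describe
vector bundles and states the commutative limit. Section \ref{sec:higgs} treats
broken gauge symmetry, section \ref{sec:coset} gives the applications, and section
\ref{sec:concl} discusses what remains open. Appendix \ref{app:weyl} contains the
estimates on functions of matrices. Appendices \ref{app:toep} and \ref{app:limit}
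prove the statements of section \ref{sec:bundle}.

\section{GW relation on fuzzy manifolds with adjoint matter}
\label{sec:GW}

Let $M\subset{\mathbb R}^r$ be a closed connected manifold of dimension $2d$ with a
spin$^c$ structure. We grade the spinor bundle $S=S^+\oplus S^-$ so that the Dirac
operator coupled to a bundle $E$ has the index
\begin{equation}
\int_M \tau_S\,\ch(E)\ ,\qquad \tau_S=\hat A(M)\,e^{c_S/2}\ .
\end{equation}
Here $c_S$ is the first Chern class of the spin$^c$ structure, which is zero for a
spin structure. Let $\Pi_{ij}(x)$ be the projector to the tangent space at $x$.
Since $M$ is compact, we can choose the unit of length so that
\begin{equation}
|(1-\Pi(x))(x-y)|\le \tfrac12|x-y|^2\qquad (x,y\in M)\ .
\label{reach}
\end{equation}

We embed $S^\pm$ isometrically in trivial bundles with fibers $V^\pm$. Our first
chirality operator is the constant matrix $\Gamma=\pm1$ on $V^\pm$. Let $p(x)$ be the
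projector of $V=V^+\oplus V^-$ to $S_x$, and put $q=1-p$. Let $c_i(x)$ be the Clifford
multiplication by the tangential part of the $i$th unit vector, extended by zero on
the range of $q$. Then
\begin{equation}
\{c_i,c_j\}=2\Pi_{ij}\,p\ ,\qquad c_i=pc_ip\ ,\qquad
\{\Gamma,c_i\}=[\Gamma,p]=0\ .
\end{equation}
We extend $p$ and $c_i$ to smooth Hermitian functions on ${\mathbb R}^r$ that keep the
last two relations. Repeated indices are summed.

A configuration is a set of Hermitian matrices $A_1,\ldots,A_r$, the covariant
coordinates, of any size $N_A$. For a smooth function $f$ we write $f(A)$ for its Weyl
ordering, which for polynomials is the symmetrized product (see appendix
\ref{app:weyl}). Fix a number $R>\max_M|x|$. Fix also finitely many real functions
$\nu_l$ whose common zero set is $M$ and whose gradients span its normal spaces. We call
$A$ {\it $\epsilon$-admissible} if, in the operator norm,
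\begin{equation}
\|A_i\|\le R\ ,\qquad \|[A_i,A_j]\|\le\epsilon\ ,\qquad
\|\nu_l(A)\|\le\epsilon\ .
\label{adm}
\end{equation}

It is convenient to allow two configurations $A$ and $B$. The fermion $\psi$ is then a
$V$-valued $N_A\times N_B$ matrix, and we set
\begin{equation}
\delta_i\psi=(A_i^L-B_i^R)\psi=A_i\psi-\psi B_i\ .
\end{equation}
Adjoint matter is the case $B=A$. If $A$ is block diagonal, each block of the adjoint
fermion is described by such a pair. Fundamental matter is obtained by holding $B$
fixed.

We define a Hermitian Wilson operator and the second chirality operator by
\begin{align}
H&=K+\Gamma\Bigl(2p(A^L)-1-\tfrac12\delta_i\delta_i\Bigr)\ ,\qquad
K=\tfrac12\{c_i(A^L),\delta_i\}\ ,
\label{defH}\\
\hat\Gamma&=H/\sqrt{H^2}\ .
\end{align}
The mass term in parentheses is positive for the physical spinors at small momentum.
It is negative at large momentum, and also for the components outside $S$. The GW Dirac
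operator is
\begin{equation}
\DGW=\hbar^{-1}(\hat\Gamma-\Gamma)\ ,
\label{defD}
\end{equation}
where $\hbar>0$ plays the role of the lattice spacing. All these operators are covariant
under $A_i\to UA_iU^\dagger$, $B_i\to U'B_iU'^\dagger$, $\psi\to U\psi U'^\dagger$, and
(\ref{adm}) is invariant.

As in \cite{AIN,Aoki}, $\Gamma^2=\hat\Gamma^2=1$ gives
\begin{equation}
\Gamma\DGW+\DGW\hat\Gamma=0\ ,\qquad
\ind(\DGW)=\tfrac12\CTr[\Gamma+\hat\Gamma]\ .
\label{GW}
\end{equation}
The index is the trace of $\Gamma$ on the zero modes, and $\CTr$ is the trace over all
$\psi$. The second relation holds because $\Gamma+\hat\Gamma$ anticommutes with $\DGW$
and equals $2\Gamma$ on its kernel.

The definition of $\hat\Gamma$ requires $H$ to be invertible. {\it For sufficiently
small $\epsilon$, independent of $N_A$ and $N_B$, all $\epsilon$-admissible pairs
satisfy}
\begin{equation}
H^2\ge\tfrac12\ .
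\label{gap}
\end{equation}
To see this, write $\Op(f)=f(A^L,B^R)$ for a function $f(x,y)$ on $M\times M$. By
(\ref{W1}), $H=\Op(h)+\cO(\epsilon)$ with
\begin{equation}
h(x,y)=c(v)+\Gamma\bigl(2p(x)-1-\tfrac12|v|^2\bigr)\ ,\qquad
v=x-y\ ,\quad c(v)=c_i(x)v_i\ .
\label{symbol}
\end{equation}
This matrix commutes with $p(x)$, and
\begin{equation}
h^2=\bigl(1+\tfrac14|v|^4-|(1-\Pi)v|^2\bigr)\,p
+\bigl(1+\tfrac12|v|^2\bigr)^2q\ \ge\ 1
\label{hsq}
\end{equation}
by (\ref{reach}). Then (\ref{W4}) gives (\ref{gap}), together with
\begin{equation}
\hat\Gamma=\Op(\sgn h)+\cO(\epsilon)\ .
\label{signH}
\end{equation}

On the unit 2-sphere one can take $V={\mathbb C}^2\otimes{\mathbb C}^2$ with Pauli
matrices $\sigma_i$ and $\tau_i$, and
\begin{equation}
\Gamma=\tau_3\ ,\qquad 2p-1=\tau_3\,\sigma\cdot x\ ,\qquad
c_i=-p\,\tau_1\sigma_i\,p\ ,\qquad \nu=|x|^2-1\ .
\end{equation}
On $S_x\simeq{\mathbb C}^2$ we then have $\Gamma=\sigma\cdot x$ and $h=\sigma\cdot y$.
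These are the leading terms of the two chirality operators of \cite{Aoki}, one acting
from the left and the other from the right.

\section{Index theorem for admissible configurations}
\label{sec:index}

We first assign topological charges to a single configuration. Let $e(x)$ be a smooth
projector-valued function on $M$. For small $\epsilon$ the eigenvalues of $e(A)$ are
close to $0$ or $1$. Let $\cN_A(e)$ be the number of those above $1/2$. Fix projectors
$e_\mu$ whose Chern characters form a basis of $H^{\rm even}(M;{\mathbb Q})$. By
Poincar\'e duality there is a unique class $\ch(A)\in H^{\rm even}(M;{\mathbb Q})$ with
\begin{equation}
\cN_A(e_\mu)=\int_M\hat A(M)\,\ch(e_\mu)\,\ch(A)\qquad\mbox{for all }\mu\ .
\label{defch}
\end{equation}
It is gauge invariant and constant along admissible paths, so it labels topological
sectors.

Our first result is the following. {\it There is $\epsilon_0>0$, depending only on the
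geometric data fixed above, such that every $\epsilon_0$-admissible pair, of any sizes,
satisfies}
\begin{equation}
\ind(\DGW)=\int_M\tau_S\,\ch(A)\,\ch(B)^\vee\ .
\label{main}
\end{equation}
Here $\vee$ multiplies the component of degree $2j$ by $(-1)^j$. No symplectic or complex
structure is assumed, so the fuzzy 4-sphere is also covered. The derivation has three
steps.

First we express the index by a class in $K^0(M\times M)$. For a projector $e(x,y)$, let
$\cN(e)$ count the eigenvalues of $\Op(e)$ above $1/2$. By (\ref{GW}) and (\ref{signH}),
\begin{equation}
\ind(\DGW)=\cN\Bigl(\frac{1+\sgn h}{2}\Bigr)-\cN\Bigl(\frac{1-\Gamma}{2}\Bigr)\ .
\label{count}
\end{equation}
Let $\Sigma$ be the difference of the classes of these two projectors. They agree on the
range of $q$. On the range of $p$ we have $h=c(v)+m\Gamma$ with $m=1-|v|^2/2$. For
$x\ne y$ we have $m<1\le|h|$, and the positive eigenspace of $h$ is the graph
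$\psi_+=c(v)\psi_-/(|h|-m)$. Its projection to $S^-$ is therefore an isomorphism away from
the diagonal. Near the diagonal the same space is the graph $\psi_-=c(v)\psi_+/(|h|+m)$.
There it is identified with $S^+$, and the projection to $S^-$ is a positive multiple of
$c(v)$.

The map $(x,y)\mapsto(x,\Pi(x)v)$ identifies a neighborhood of the diagonal with a
neighborhood of the zero section of $TM$, and preserves the orientation. Thus $\Sigma$ is
the spinor Thom class $[S^+,S^-,c]$ of $TM$, extended by zero. Its Chern character is
\cite{LM}
\begin{equation}
\ch(\Sigma)=(-1)^d\,e^{c_S/2}\hat A(M)^{-1}\,[\Delta]\ ,
\label{thom}
\end{equation}
where $[\Delta]$ is the Poincar\'e dual of the diagonal.

Second, we decompose $\Sigma$. The K\"unneth theorem \cite{Kunneth} states that, over
${\mathbb Q}$, $K^0(M\times M)$ is spanned by the external products $K^0\times K^0$ and
$K^1\times K^1$. Hence there is a relation with integer coefficients
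\begin{equation}
m_0\,\Sigma=\sum_{\mu,\mu'}m_{\mu\mu'}\,[e_\mu(x)\otimes e_{\mu'}(y)^T]
+\sum_l m'_l\,[u_l]\times[u'_l]\ ,\qquad m_0>0\ ,
\label{kunneth}
\end{equation}
where $u_l$ and $u'_l$ are smooth unitary-valued functions on $M$. The count $\cN$ respects
this relation when $\epsilon$ is small. Indeed, $\cN$ is additive under direct sums. After
we move the negative terms to the other side and add constant projectors, (\ref{kunneth})
is realized by one smooth path of projectors $e_t$. By (\ref{W1}) and (\ref{W2}),
$\Op(e_t)^2-\Op(e_t)=\cO(\epsilon)$ uniformly in $t$, so no eigenvalue crosses $1/2$. The
path is chosen once and does not involve $A$ or $B$. This is why $\epsilon_0$ does not
depend on the matrix sizes.

Third, we show that on each term on the right of (\ref{kunneth}), $\cN$ agrees with the
linear functional
\begin{equation}
\Lambda(\,\cdot\,)=(-1)^d\int_{M\times M}\ch(\,\cdot\,)\;
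\bigl(\hat A\,\ch(A)\bigr)\times\bigl(\hat A\,\ch(B)^\vee\bigr)\ .
\end{equation}
Right multiplication by $B_i$ is represented by $B_i^T$. Therefore
$\Op(e_\mu\otimes e_{\mu'}^T)=e_\mu(A)\otimes e_{\mu'}(B)^T$, and its count is
$\cN_A(e_\mu)\,\cN_B(e_{\mu'})$. Since $\ch(e^T)=\ch(e)^\vee$ and $\hat A^\vee=\hat A$,
(\ref{defch}) shows that $\Lambda$ has the same value.

On $[u]\times[u']$, $\Lambda$ vanishes because the integrand has odd degree on each factor.
To evaluate $\cN$, let $\Theta$ be a smooth $2\times2$ projector on $U(1)\times U(1)$ with
rank one and Chern number one. By naturality of the external product, $\pm[u]\times[u']$ is
the class of $\Theta(u(x)\otimes1,1\otimes u'(y))$ minus that of a constant projector of the
same rank. The operators $u(A^L)$ and $u'(B^R)$ are within $\cO(\epsilon)$ of their unitary
parts $U$ and $U'$. These commute exactly, since they act on different tensor factors. So
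$\Theta(U,U')$ is a projector whose rank is half its size. Approximate $\Theta$ within $1/8$
by a trigonometric polynomial. Then (\ref{W1}) and (\ref{W3}) give
\begin{equation}
\|\Op(\Theta(u,u'))-\Theta(U,U')\|\le\tfrac16+\tfrac18+\cO(\epsilon)<\tfrac12\ .
\end{equation}
The count is thus the same as for the constant projector, and $\cN$ vanishes on
$[u]\times[u']$ as well.

It follows that (\ref{count}) equals $\Lambda(\Sigma)$. Inserting (\ref{thom}) gives
(\ref{main}).

As a check, take $A_i=\frac2n L_i^{(n_1)}\otimes\id_{k_1}$ on $S^2$, where $L_i^{(n_1)}$ are
the $SU(2)$ generators in the irreducible representation of dimension $n_1$, $n$ is large,
and $n_1/n$ is close to $1$. Let $\omega$ generate $H^2(S^2)$ with $\int\omega=1$. The
projector $e=(1+\sigma\cdot x)/2$ has $\ch(e)=1-\omega$. We find $\cN_A(1)=k_1n_1$ and
$\cN_A(e)=k_1(n_1+1)$, so $\ch(A)=k_1(-1+n_1\omega)$. With $B$ of the same form, (\ref{main})
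gives $-k_1k_2(n_1-n_2)$, which is the value found in \cite{Aoki}.

\section{Configurations with vector bundles}
\label{sec:bundle}

Now let $M$ be a K\"ahler manifold, with its complex orientation. We assume that it is
quantizable: there is a holomorphic Hermitian line bundle $L$ whose curvature is
$-i/\hbar_0$ times the K\"ahler form. We put $\hbar=\hbar_0/n$. The K\"ahler metric need not
be the one induced from ${\mathbb R}^r$. Let $\cP$ be the projector to the space $\cH$ of
holomorphic sections of $L^n$. The Toeplitz operator of a function is $T(f)=\cP f\cP$, taken
entrywise for matrix-valued $f$. We use the following standard facts for large $n$
\cite{BMS,MM}:
\begin{align}
&T(f)T(g)=T(fg)+\tfrac{\hbar}{2}\,T\bigl(i\{f,g\}_{\rm P}-\nabla f\cdot\nabla g\bigr)
+\cO(\hbar^2)\ ,
\label{T1}\\
&(2\pi\hbar)^d\,\Tr T(f)=\int_M f+\cO(\hbar)\ ,
\label{T2}\\
&\ker{\mathfrak D}=\cH\ ,\qquad {\mathfrak D}^2\ge (C\hbar)^{-1}(1-\cP)\ .
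\label{T3}
\end{align}
Here $\{f,g\}_{\rm P}=\nabla f\cdot J\nabla g$ is the Poisson bracket, $J$ is the complex
structure, and ${\mathfrak D}=\bar\partial+\bar\partial^\dagger$ acts on the $L^n$-valued
$(0,*)$-forms.

Any smooth Hermitian bundle $E$ is the range of a projector $e(x)$. Let $\hat e$ be any
orthogonal projector with $\hat e=T(e)+\cO(\hbar)$, for example the spectral projector of
$T(e)$ above $1/2$. For arbitrary smooth Hermitian matrices $a_i(x)$ we set
\begin{equation}
A_i=\hat e\,T(x_i+\hbar a_i)\,\hat e
\label{config}
\end{equation}
on the range of $\hat e$. We build $B$ in the same way from a bundle $E'$, a projector $e'$
and fields $b_i$.

As shown in appendix \ref{app:toep}, these configurations are $\cO(\hbar)$-admissible, and
for large $n$
\begin{equation}
\ch(A)=\ch(E)\,e^{nc_1(L)+c_1(M)/2}\ .
\label{chA}
\end{equation}
The exponential cancels in (\ref{main}). Thus, {\it for all sufficiently large finite $n$,}
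\begin{equation}
\ind(\DGW)=\int_M\tau_S\,\ch(E\otimes E'^*)\ .
\label{AS}
\end{equation}
This is the Atiyah-Singer index, including its gravitational part. For example, an $SU(k)$
bundle on $S^2\times S^2$ gives the adjoint fermion the index $-2k\int c_2(E)$.

We turn to the commutative limit. A section of $S\otimes{\rm Hom}(E',E)$ is a $V$-valued
matrix function with $\varphi=p\varphi=e\varphi e'$. On these sections we define
\begin{equation}
\cD=\tfrac12\,p\,\{c_i,\cL_i\}\ ,\qquad
\cL_i\varphi=e\bigl(i\{x_i,\varphi\}_{\rm P}+a_i\varphi-\varphi b_i\bigr)e'\ .
\label{Dcom}
\end{equation}
Our second result is the following. {\it Let $I$ be a bounded interval whose endpoints are not
eigenvalues of $\cD$. For large $n$, $\DGW$ and $\cD$ have the same number of eigenvalues in
$I$, counted with multiplicity. When these are listed in increasing order,}
\begin{equation}
\lambda_j(\DGW)=\lambda_j(\cD)+\cO(1/n)\ .
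\label{conv}
\end{equation}
The proof is in appendix \ref{app:limit}. It also shows that the eigenspaces are asymptotically
spanned by the matrices $\hat e\,T(\varphi)\,\hat e'$, with $\varphi$ the eigenfunctions of
$\cD$. All other modes leave every bounded interval, so there are no doublers.

To interpret $\cD$, let $\xi_i=J\nabla x_i$ be the Hamiltonian vector fields. Give $S$ the
connection $p\,d$. Give $E$ the connection $e\,d+i{\mathfrak a}$, where the one-form
${\mathfrak a}$ is fixed by ${\mathfrak a}(\xi_i)=\Pi_{ij}\,ea_je$, and treat $E'$ likewise.
Every unitary connection on $E$ arises in this way. Then
\begin{equation}
\cD=-\tfrac i2\{c_i,\nabla_{\xi_i}\}\ .
\end{equation}
This operator is self-adjoint because the $\xi_i$ preserve the volume, and elliptic because the
Poisson tensor is invertible. The normal components of $a_i$ drop out, as they do on the sphere
\cite{Aoki}.

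Suppose now that the embedding is isometric and that $p\,d$ is the spin$^c$ connection. Both can
always be arranged, by Nash's theorem and by \cite{NR}.\footnote{Spin connections induced by an
embedding also appear for curved domain-wall fermions on the lattice \cite{AF}.} Then
$\nabla_{\xi_i}c_i=0$. Indeed, $\xi_i$ depends only on the tangential part of the $i$th unit
vector, while the covariant derivative of $\nabla x_i$ depends only on its normal part. In an
orthonormal frame $w_1,\ldots,w_{2d}$ with $w_{d+l}=Jw_l$, we obtain
\begin{equation}
\cD=-i\sum_{l=1}^{2d}c(J^{-1}w_l)\nabla_{w_l}
=U_J\Bigl(-i\sum_{l=1}^{2d}c(w_l)\nabla_{w_l}\Bigr)U_J^{-1}\ ,
\end{equation}
where $U_J=\exp\bigl(\frac\pi4\sum_{l\le d}c(w_l)c(Jw_l)\bigr)$ is unitary, parallel, and
commutes with $\Gamma$. So $\cD$ is the ordinary Dirac operator, in a rotated representation of
the gamma matrices.

We finally explain why $\hat\Gamma$ must mix the left and right actions. Suppose, as in
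\cite{Aoki}, that one chirality operator is built from $A^L$ and constant spinor matrices, and the
other from $A^R$ and constant spinor matrices. If $A$ has diagonal blocks of sizes $N_\alpha$, the
traces in (\ref{GW}) factorize. The index of the block $(\alpha,\beta)$ then has the form
\begin{equation}
s_\alpha N_\beta+N_\alpha t_\beta\ ,
\end{equation}
which is a matrix of rank at most two. Now let the blocks describe the bundles $L^\alpha$,
$\alpha=0,\ldots,d$. The correct index is $\int\tau_S\,e^{(\alpha-\beta)c_1(L)}$, a polynomial in
$\alpha-\beta$ of degree exactly $d$. Its $d+1$ consecutive translates are linearly independent,
since its finite differences have all lower degrees. The correct index matrix therefore has rank
$d+1$. Such a one-sided prescription cannot reproduce it for $d\ge2$.

\section{General configurations with $U(\sum_\alpha k_\alpha)/\prod_\alpha U(k_\alpha)$}
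\label{sec:higgs}

When a Higgs field breaks the gauge symmetry, the $A_i$ are only approximately block diagonal. Let
$A$ be $\epsilon$-admissible. Let $P_\alpha$ be spectral projectors of a covariant Hermitian matrix
$\Phi$, and assume $\|[A_i,P_\alpha]\|\le\epsilon$. We set
\begin{equation}
A_i^{(\alpha)}=P_\alpha A_iP_\alpha
\end{equation}
on the range of $P_\alpha$. On the block $P_\alpha\psi P_\beta$ we use the operator (\ref{defD}) of
the pair $(A^{(\alpha)},A^{(\beta)})$, which we call $D_{\alpha\beta}$. For small $\epsilon$,
\begin{equation}
\ind(D_{\alpha\beta})=\int_M\tau_S\,\ch(A^{(\alpha)})\,\ch(A^{(\beta)})^\vee\ .
\label{blocks}
\end{equation}
Indeed, $A'_i=P_\alpha A_iP_\alpha+(1-P_\alpha)A_i(1-P_\alpha)$ satisfies $\|A_i'\|\le R$ and
$\|A'_i-A_i\|\le\epsilon$. By (\ref{W0}), $A'$ and its block $A^{(\alpha)}$ are
$\cO(\epsilon)$-admissible, so (\ref{main}) applies.

For smooth fields, take $A_i=T(x_i\id_k+\hbar a_i)$ and $\Phi=T(\phi)+\cO(\hbar)$. Assume that the
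eigenvalues of $\phi(x)$ stay in disjoint closed intervals, and let $E_\alpha$ be the corresponding
eigenbundles, with projectors $e_\alpha$. The resolvent argument of appendix \ref{app:weyl}, with
(\ref{T1}) in place of (\ref{W1}), gives $P_\alpha=T(e_\alpha)+\cO(\hbar)$. Hence $A^{(\alpha)}$ has
the form (\ref{config}). Both (\ref{AS}) and (\ref{conv}) hold for $D_{\alpha\beta}$, with
$E=E_\alpha$ and $E'=E_\beta$.

On the unit sphere, $\Phi=(A_iA_i-1)/2\hbar$ has $\phi=x_ia_i-\frac12$. Its spectral projectors are of
the kind used in \cite{Aoki}. For $U(2)/U(1)^2$, the index of $D_{+-}$ is $2\int c_1(E_+)$. Up to a
sign convention this is twice the winding number of the Higgs field, that is, twice the 't~Hooft
charge. This charge appeared in \cite{Aoki} as the leading term of an expansion. Here the equality is
exact at large finite $n$.

\section{Chiral fermions from coset spaces}
\label{sec:coset}

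Let $G$ be a compact, simply connected group and $M$ its coadjoint orbit through a dominant weight
$\lambda$. Let $L=L_\lambda$, and let $L_m$ be another homogeneous line bundle, with weight $m$. We
embed $M$ by $x_i=\kappa\mu_i$, where $\mu$ is the moment map and $\kappa$ is large enough for
(\ref{reach}). Denote by $L_i^{[\lambda']}$ the generators of $G$ in the irreducible representation
with highest weight $\lambda'$. For large $n$,
\begin{equation}
A_i=\frac{\kappa}{n}\,L_i^{[n\lambda+m]}
\label{rep}
\end{equation}
is a configuration of the form (\ref{config}) with $E=L_m$.

To verify this, embed $L_m$ equivariantly in a representation with generators $t_i$, and let $\hat e$ be
the spectral projector of $T(e)$. By Tuynman's formula \cite{Tuynman}, the generators on $\cH$ are
$T(n\mu_i+\mu'_i)$, with functions $\mu'_i$ independent of $n$. The generators on the range of $\hat e$
are therefore $\hat e\,T(n\mu_i+\mu_i'+t_i)\,\hat e$. By (\ref{close}), this range is equivalent to the
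space of holomorphic sections of $L^n\otimes L_m$. That space is the irreducible representation
$n\lambda+m$ by the Borel-Weil theorem.

\subsection{$S^2\times S^2$}

Let the two $SU(2)$ representations have the dimensions $(n+m_1,n+m_2)$ in $A$ and $(n,n)$ in $B$. With
the spin structure, (\ref{AS}) gives
\begin{equation}
\ind(\DGW)=m_1m_2\ .
\end{equation}
The operator of \cite{AHI} has the index $m_1m_2+(2n+m_1)(2n+m_2)$ in this background. The embedding in
${\mathbb R}^6$ is isometric, and we take $p\,d$ to be the spin connection. Then $\cD$ has exactly
$|m_1m_2|$ zero modes. By (\ref{conv}) and the value of the index, $\DGW$ also has exactly $|m_1m_2|$ zero
modes for large $n$, and its other eigenvalues stay away from zero.

\subsection{$SU(3)/U(1)^2$}

This six-dimensional space is spin. For $m=(m_1,m_2)$ in Dynkin labels, the Borel-Weil-Bott theorem
\cite{Bott} and Weyl's dimension formula give
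\begin{equation}
\int_M\hat A(M)\,\ch(L_m)=\tfrac12\,m_1m_2(m_1+m_2)\ .
\label{weyl}
\end{equation}
Consider the eight matrices
\begin{equation}
A_i=\frac{\kappa}{n}
\begin{pmatrix}
L_i^{[n+1,\,n+2]}&&\\
&L_i^{[n,\,n]}&\\
&&L_i^{[n-2,\,n+3]}
\end{pmatrix}\otimes\id_3\ ,
\end{equation}
which leave $U(3)^3$ unbroken. The blocks $(1,2)$, $(2,3)$ and $(3,1)$ of the adjoint fermion have
$m=(1,2)$, $(2,-3)$ and $(-3,1)$. For each of them (\ref{weyl}) equals $3$. The three transposed blocks
carry the conjugate representations and have index $-3$. In the continuum, a ten-dimensional Majorana
condition identifies each block with its transpose \cite{Aoki}. Keeping one block of each pair, we find at
large finite $n$ the net chiral content
\begin{equation}
3\times\bigl[({\bf3},\bar{\bf3},{\bf1})+({\bf1},{\bf3},\bar{\bf3})
+(\bar{\bf3},{\bf1},{\bf3})\bigr]\ .
\end{equation}
These are three generations of the trinification model, realized by exact zero modes.\footnote{The same
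matter content is known from orbifold projections \cite{CSZ} and from a reduction of the heterotic theory on
this coset \cite{IZ}.}

One may instead use (\ref{config}) with $a_i=0$, an isometric embedding of the invariant K\"ahler metric,
and the spin connection. The Borel-Weil-Bott theorem then gives $\cD$ exactly three zero modes for each of
the three weights. By (\ref{conv}), these blocks contain no further modes that become massless.

\section{Conclusions and Discussions}
\label{sec:concl}

We have extended the GW formulation of adjoint matter from the fuzzy 2-sphere to fuzzy manifolds of any even
dimension. The index is determined for every admissible configuration by (\ref{main}). On quantizable
K\"ahler manifolds it equals the Atiyah-Singer index for all gauge bundles, and the spectrum converges
without doublers. This class contains all closed Riemann surfaces, all coadjoint orbits of compact groups
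with integral weight, and all projective Calabi-Yau manifolds.

In \cite{Aoki}, the directions normal to a coset space obstructed a chiral spectrum, because they multiply the
spinor components. In (\ref{defH}) the components outside $S$ receive masses of the order of the cutoff, so the
codimension plays no role. This does not solve the chirality problem of the IIB matrix model itself. Like other
GW operators, (\ref{defD}) is not the operator in the action of that model, and our six-dimensional example uses
more than six matrices. There is thus no conflict with \cite{SZ,NT}.

Three further points remain open. We have not imposed the Majorana condition at finite $n$, but only selected one
block from each conjugate pair. We have shown that $\epsilon_0$ exists, but have not evaluated it, which a
numerical study would require. Finally, our backgrounds were chosen by hand. Since $\ch(A)$ is defined for all
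admissible matrices, one can now ask which of its values a given bosonic action prefers.

\appendix

\section{Functions of admissible matrices}
\label{app:weyl}

For a smooth matrix-valued function $f$ we define
\begin{equation}
f(A)=\int d^r\zeta\ \tilde f(\zeta)\otimes e^{i\zeta\cdot A}\ ,\qquad
(\chi f)(x)=\int d^r\zeta\ \tilde f(\zeta)\,e^{i\zeta\cdot x}\ ,
\end{equation}
where $\chi$ is a compactly supported cutoff equal to $1$ near $[-R,R]^r$. By the Paley-Wiener theorem, $f(A)$
does not depend on $\chi$, and it is the symmetrized product for polynomials \cite{Anderson}. Clearly
$f(A)^\dagger=f^\dagger(A)$. For $\epsilon$-admissible $A$ we claim
\begin{align}
&\|f(A)-f(A')\|\le C\max_i\|A_i-A'_i\| &&\mbox{if }\|A'_i\|\le R\ ,
\label{W0}\\
&f(A)g(A)=(fg)(A)+\cO(\epsilon)\ ,&&
\label{W1}\\
&f(A)=\cO(\epsilon) &&\mbox{if }f|_M=0\ ,
\label{W2}\\
&\|f(A)\|\le s+\cO(\epsilon) &&\mbox{for fixed }s>\sup\nolimits_M|f|\ .
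\label{W3}
\end{align}
Moreover, let $f$ be Hermitian with $f^2\ge1$ on $M$, and let $H=f(A)+\cO(\epsilon)$ be Hermitian. Then, for small
$\epsilon$,
\begin{equation}
H^2\ge\tfrac12\ ,\qquad \sgn H=(\sgn f)(A)+\cO(\epsilon)\ .
\label{W4}
\end{equation}
The constants depend on the functions but not on $A$ or its size, and they are uniform over compact smooth families.
By (\ref{W2}), a function on $M$ may be extended arbitrarily.

Duhamel's formula gives
\begin{equation}
\|e^{iX}-e^{iY}\|\le\|X-Y\|\ ,\qquad
\|e^{iX}e^{iY}-e^{i(X+Y)}\|\le\tfrac12\|[X,Y]\|
\end{equation}
for Hermitian $X$ and $Y$. Since $\tilde f$ and $\tilde g$ decrease rapidly, (\ref{W0}) and (\ref{W1}) follow. If
$f|_M=0$, Taylor's theorem and a partition of unity give $f=g_l\nu_l$ with smooth $g_l$. This proves (\ref{W2}). On
$M$ we can write $s^2-f^\dagger f=g^2$ with $g$ smooth and Hermitian. Hence
$f(A)^\dagger f(A)\le s^2+\cO(\epsilon)$, which is (\ref{W3}).

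The same argument applied to $f^2-\frac34$ gives $H^2\ge\frac12$. The positive spectrum of $H$ then lies in the fixed
interval $[\frac12,\sup_M|f|+1]$. Enclose this interval by a contour in the right half plane. For $\lambda$ on the
contour, $g_\lambda=(\lambda-f)^{-1}$ is smooth on $M$, and $(\lambda-H)g_\lambda(A)=1+\cO(\epsilon)$. Thus
$(\lambda-H)^{-1}=g_\lambda(A)+\cO(\epsilon)$, and integration over $\lambda$ proves (\ref{W4}).

Since $A^L$ and $B^R$ commute, the pair $(A^L,B^R)$ is $\epsilon$-admissible for $M\times M\subset{\mathbb R}^{2r}$. All
these estimates therefore hold for $\Op$ as well.

\section{Chern character of the configurations with vector bundles}
\label{app:toep}

Here we show that (\ref{config}) is admissible and derive (\ref{chA}). Put $X_i=T(x_i)$. By (\ref{T1}),
\begin{equation}
[X_i,\hat e]=\cO(\hbar)\ .
\label{Xe}
\end{equation}
For $s\in\cH$ we have ${\mathfrak D}(gs)=(\bar\partial g)s$. So (\ref{T3}) gives
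$\|(1-\cP)g\cP\|\le C\hbar^{1/2}\sup|dg|$, and hence
$\|T(f)T(g)-T(fg)\|\le C\hbar\sup|df|\sup|dg|$. It follows that, for $0\le t\le1$,
\begin{equation}
\Bigl\|\frac{d}{dt}\Bigl(e^{-it\zeta\cdot A}\,\hat e\,T(e^{it\zeta\cdot x})\,\hat e\Bigr)\Bigr\|
\le C\hbar(1+|\zeta|)^2\ .
\end{equation}
Integrating over $t$ and $\zeta$, we obtain
\begin{equation}
g(A)=\hat e\,T(g)\,\hat e+\cO(\hbar)\ .
\label{gA}
\end{equation}
In $[A_i,A_j]$, the terms containing $a_i$ or $a_j$ are $\cO(\hbar^2)$, and so is
$\hat eX_i(1-\hat e)X_j\hat e$. Therefore
\begin{equation}
[A_i,A_j]=i\hbar\,\theta_{ij}(A)+\cO(\hbar^2)\ ,\qquad
\theta_{ij}=\{x_i,x_j\}_{\rm P}\ .
\label{AA}
\end{equation}
Equations (\ref{gA}) and (\ref{AA}), with $\|T(f)\|\le\sup|f|$, show that $A$ is $\cO(\hbar)$-admissible.

Next we compute the rank of $\hat e$. The result is known \cite{Hawkins}, but we need the following argument in
section \ref{sec:coset} too. The operator ${\mathfrak D}'=e{\mathfrak D}e+(1-e){\mathfrak D}(1-e)$ differs from
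${\mathfrak D}$ by a term bounded independently of $n$. Let $\cP'$ be its spectral projector for eigenvalues whose
modulus is below half the gap of ${\mathfrak D}$. That gap is at least of order $\hbar^{-1/2}$, so the resolvent formula
gives $\cP'=\cP+\cO(\hbar^{1/2})$.

Now $\cP'$ commutes with $e$ and with the parity of the form degree. Being close to $\cP$, it vanishes on odd forms. Since
${\mathfrak D}'$ reverses the parity, the range of $\cP'$ is $\ker{\mathfrak D}'$. Thus $e\cP'$ projects to the kernel of
the Dolbeault-Dirac operator of $L^n\otimes E$, this kernel is purely even, and
\begin{equation}
\hat e=e\cP'+\cO(\hbar^{1/2})\ .
\label{close}
\end{equation}
By the index theorem \cite{AS}, the rank of $\hat e$ is $\int{\rm Td}(M)\,\ch(E)\,e^{nc_1(L)}$.

We apply this with $e_\mu\otimes e$ in place of $e$. By (\ref{gA}), $e_\mu(A)=T(e_\mu\otimes e)+\cO(\hbar)$, so
\begin{equation}
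\cN_A(e_\mu)=\int_M{\rm Td}(M)\,\ch(e_\mu)\,\ch(E)\,e^{nc_1(L)}\ .
\end{equation}
With ${\rm Td}=\hat A\,e^{c_1(M)/2}$, this is (\ref{chA}).

\section{Commutative limit of Dirac operator}
\label{app:limit}

Here we prove (\ref{conv}). Fermions are given the norm $\|\psi\|^2=(2\pi\hbar)^d\,\Tr\psi^\dagger\psi$. By (\ref{T2}) it
is at most a constant times the operator norm. We write
\begin{equation}
Z=\hat\Gamma-\Gamma=\hbar\DGW\ ,\qquad W=H-\Gamma\ ,\qquad
\cE(\psi)=\|Z\psi\|+\hbar\|\psi\|\ ,
\end{equation}
and $\|\delta\psi\|^2=\sum_i\|\delta_i\psi\|^2$. Appendix \ref{app:weyl} is used with $\epsilon=\cO(\hbar)$. Constants do
not depend on $n$ or $\psi$.

\subsection{Elliptic estimate}

We show that, for all $\psi$,
\begin{align}
\|Z\psi\|+\|W\psi\|&\le C\bigl(\|\delta\psi\|+\|\Op(q)\psi\|+\hbar\|\psi\|\bigr)\ ,
\label{upper}\\
\|\delta\psi\|+\|\Op(q)\psi\|&\le C\,\cE(\psi)\ .
\label{elliptic}
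\end{align}
A smooth function $g$ that vanishes on the diagonal of $M\times M$ has the form $g_iv_i$. Since $\Op(v_i)=\delta_i$, it
satisfies
\begin{equation}
\|\Op(g)\psi\|\le C(\|\delta\psi\|+\hbar\|\psi\|)\ .
\label{first}
\end{equation}
We have $Z=\Op(z)+\cO(\hbar)$ with $z=\sgn h-\Gamma$. From (\ref{symbol}) and (\ref{hsq}),
\begin{equation}
qz=-2\Gamma q\ ,\qquad pz=c(v)+\cO(|v|^2)\ .
\label{z}
\end{equation}
Both $z+2\Gamma q$ and $h-\Gamma+2\Gamma q$ vanish on the diagonal, so (\ref{first}) gives (\ref{upper}). The first relation
in (\ref{z}) gives $\|\Op(q)\psi\|\le C\cE(\psi)$.

Away from the diagonal $z$ is invertible, since $pz^2=(2-2m/|h|)\,p$ with $m=1-|v|^2/2<|h|$. Let $g$ vanish to second order on
the diagonal. Then $g=g_iv_i$ with $g_i$ vanishing on the diagonal. With a cutoff $\chi$ equal to $1$ near the diagonal, write
\begin{equation}
g=(\chi g_i)\,v_i+\bigl((1-\chi)g\,z^{-1}\bigr)\,z\ .
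\end{equation}
By shrinking the support of $\chi$ we make $\sup|\chi g_i|$ as small as we wish. So (\ref{W1}) and (\ref{W3}) give, for each
$\eta>0$ and large $n$,
\begin{equation}
\|\Op(g)\psi\|\le\eta\|\delta\psi\|+C_\eta\cE(\psi)\ .
\label{second}
\end{equation}
In particular, the second relation in (\ref{z}) gives
\begin{equation}
\|\Op(c_i)\delta_i\psi\|\le\eta\|\delta\psi\|+C_\eta\cE(\psi)\ .
\label{cd}
\end{equation}

We now square the left-hand side, using $c_ic_j=p\Pi_{ij}+s_{ij}$ with $s_{ij}$ antisymmetric:
\begin{equation}
\|\Op(c_i)\delta_i\psi\|^2=\sum_i\|\Op(p\Pi_{ij})\delta_j\psi\|^2
+\langle\psi,\delta_i\Op(s_{ij})\delta_j\psi\rangle+\cO(\hbar)\|\delta\psi\|^2\ .
\label{lich}
\end{equation}
In the middle term,
\begin{equation}
\delta_i\Op(s_{ij})\delta_j=[\delta_i,\Op(s_{ij})]\,\delta_j
+\tfrac12\Op(s_{ij})[\delta_i,\delta_j]\ .
\end{equation}
The first commutator is $\cO(\hbar)$. By (\ref{AA}), the second is
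$i\hbar\,\Op(\theta_{ij}(x)-\theta_{ij}(y))+\cO(\hbar^2)$, to which (\ref{first}) applies. The middle term of (\ref{lich}) is thus
bounded by $C\hbar\|\psi\|(\|\delta\psi\|+\hbar\|\psi\|)$.

Finally, $v_i=p\Pi_{ij}v_j+v_iq+p\,((1-\Pi)v)_i$, and the last term vanishes to second order by (\ref{reach}). Combining this with
(\ref{second})--(\ref{lich}), we obtain
\begin{equation}
\|\delta\psi\|^2\le C(\eta^2+\hbar)\|\delta\psi\|^2+C\,\cE(\psi)\|\delta\psi\|
+C'_\eta\,\cE(\psi)^2\ ,
\end{equation}
with $C$ independent of $\eta$. Choosing $\eta$ small proves (\ref{elliptic}).

\subsection{Action on smooth fields}

For a smooth $\varphi=e\varphi e'$, put $Q\varphi=\hat e\,T(\varphi)\,\hat e'$, which equals $T(\varphi)+\cO(\hbar)$. We show that, if
also $\varphi=p\varphi$, then for all $\psi$
\begin{equation}
|\langle Q\varphi,\DGW\psi\rangle-\langle Q\cD\varphi,\psi\rangle|
\le C_\varphi\,\hbar\,\bigl(\|\DGW\psi\|+\|\psi\|\bigr)\ .
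\label{consist}
\end{equation}

By (\ref{Xe}) and $(1-\hat e)T(\varphi)=\cO(\hbar)$, we have $\hat eX_i(1-\hat e)T(\varphi)=\cO(\hbar^2)$, and similarly on the right.
Hence (\ref{T1}) gives
\begin{equation}
\delta_iQ\varphi=\hat e\bigl([X_i,T(\varphi)]+\hbar\,T(a_i\varphi-\varphi b_i)\bigr)\hat e'
+\cO(\hbar^2)=\hbar\,Q\cL_i\varphi+\cO(\hbar^2)\ .
\label{dQ}
\end{equation}
Next, insert (\ref{AA}) into
\begin{equation}
[A_i,e^{i\zeta\cdot A}]=\int_0^1dt\ e^{it\zeta\cdot A}\,i\zeta_j[A_i,A_j]\,
e^{i(1-t)\zeta\cdot A}\ .
\end{equation}
Moving $\theta_{ij}(A)$ to the left costs $\cO(\hbar^2|\zeta|^2)$. Thus $[A_i,g(A)]=i\hbar\{x_i,g\}_{\rm P}(A)+\cO(\hbar^2)$ for smooth
$g$. Also $g(A)Q\varphi=Q(g\varphi)+\cO(\hbar)$ by (\ref{gA}). Since $K=c_i(A^L)\delta_i+\frac12[A_i^L,c_i(A^L)]$, we find
\begin{equation}
KQ\varphi=\tfrac\hbar2\,Q\bigl(\{c_i,\cL_i\}\varphi\bigr)+\cO(\hbar^2)\ .
\end{equation}
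The part in the range of $p$ is $\hbar Q\cD\varphi$. The part in the range of $q$ has an inner product with $\psi$ bounded by
$C\hbar(\|\Op(q)\psi\|+\hbar\|\psi\|)$. Therefore
\begin{equation}
|\langle Q\varphi,K\psi\rangle-\hbar\langle Q\cD\varphi,\psi\rangle|\le C\hbar\,\cE(\psi)\ .
\label{KD}
\end{equation}

It remains to replace $K$ by $Z$. The relation $[H,\hat\Gamma]=0$ reads $[\Gamma,Z]=2\Gamma K+[Z,W]$, and the GW relation reads
$\{\Gamma,Z\}=-Z^2$. Their sum is the exact identity
\begin{equation}
2\Gamma(Z-K)=ZW-WZ-Z^2\ .
\end{equation}
We take its matrix element between $\Gamma Q\varphi=Q\Gamma\varphi$ and $\psi$. By (\ref{upper}) and (\ref{dQ}), $Z$ and $W$ are
$\cO(\hbar)$ on the first vector. By (\ref{upper}) and (\ref{elliptic}), they are bounded by $C\cE(\psi)$ on the second. Hence
$|\langle Q\varphi,(Z-K)\psi\rangle|\le C\hbar\,\cE(\psi)$, which with (\ref{KD}) proves (\ref{consist}).

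\subsection{Compactness}

We now show that a sequence with $\|\psi_n\|+\|\DGW\psi_n\|$ bounded has a subsequence that converges to a field on $M$ without loss of
norm. This is the step that excludes doublers.

First let $\psi$ be a single operator on $\cH$, with integral kernel $\psi(y,x)$, and put $\check\psi(x)=(2\pi\hbar)^d\psi(x,x)$. Let
$u=(u_l)$ be an auxiliary embedding of $M$ in a Euclidean space, isometric for the K\"ahler metric. We claim
\begin{equation}
\|\check\psi\|_{H^1}^2\le C{\cal F}\ ,\qquad
\|\psi\|^2\le\|\check\psi\|_{L^2}^2+C\hbar{\cal F}\ ,
\label{rellich}
\end{equation}
where $H^1$ is the Sobolev space and ${\cal F}=\|\psi\|^2+\hbar^{-2}\sum_l\|[T(u_l),\psi]\|^2$.

Fix $x\in M$. We choose K\"ahler normal coordinates $\sqrt{2\hbar}\,w$, $w\in{\mathbb C}^d$, centered at $x$, and a holomorphic frame of $L$
in which the K\"ahler potential is quadratic up to terms of fourth order. A section $s\in\cH$ is then a holomorphic function $g(w)$. On the ball
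${\cal B}=\{|w|\le\hbar^{-1/8}\}$ we have, uniformly in $x$,
\begin{align}
&|s|^2\,d{\rm vol}=|g|^2\bigl(1+\cO(\hbar(1+|w|^4))\bigr)\,d\mu\ ,\qquad
d\mu=(2\hbar)^de^{-|w|^2}d^{2d}w\ ,
\label{gauss}\\
&G_x(y):=\frac{|u(y)-u(x)|^2}{2\hbar}-d=|w|^2-d+\cO(\hbar|w|^4)\ .
\end{align}
Consequently, on ${\cal B}$,
\begin{equation}
G_x|s|^2\,d{\rm vol}\ \ge\ \bigl(|w|^2-d-C\hbar(1+|w|^6)\bigr)|g|^2d\mu\ ,
\label{radial}
\end{equation}
while $G_x\ge1$ outside ${\cal B}$ for small $\hbar$.

The homogeneous parts of $g$ are mutually orthogonal for any radial weight. In the part of degree $j$, the mean of $|w|^2$ on ${\cal B}$ is
$M_{j+1}/M_j$, where $M_j=\int_0^{\hbar^{-1/4}}t^{j+d-1}e^{-t}dt$. This ratio increases with $j$ by the Cauchy-Schwarz inequality. It equals
$d+\cO(\hbar)$ for $j=0$ and $d+1+\cO(\hbar)$ for $j=1$. Also $\hbar|w|^6\le\hbar^{1/4}$ on ${\cal B}$. So, in the integral of the right-hand side of
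(\ref{radial}), the constant part of $g$ contributes at least $-C\hbar\int_M|s|^2$, and each other part contributes at least half its squared norm.
We obtain
\begin{equation}
{\cal R}_x(s):=\int_{\cal B}|g-g(0)|^2d\mu+\int_{M\setminus{\cal B}}|s|^2
\ \le\ 2\int_MG_x|s|^2+C\hbar\int_M|s|^2\ .
\label{R}
\end{equation}
The same orthogonality and (\ref{gauss}) give
\begin{equation}
\begin{split}
(2\pi\hbar)^d|s(x)|^2&\le C\int_M|s|^2\ ,\qquad
(2\pi\hbar)^d\,\hbar\,|\nabla s(x)|^2\le C{\cal R}_x(s)\ ,\\
\int_M|s|^2&\le(1+C\hbar)(2\pi\hbar)^d|s(x)|^2+2{\cal R}_x(s)\ .
\end{split}
\label{point}
\end{equation}

We apply these to $s_x=\psi(\,\cdot\,,x)$ and integrate over $x$. Expanding the square gives the exact relation
\begin{equation}
\iint|u(y)-u(x)|^2|\psi(y,x)|^2
=\Tr\bigl([T(u_l),\psi]^\dagger[T(u_l),\psi]+\psi^\dagger Y\psi+\psi Y\psi^\dagger\bigr)\ ,
\end{equation}
where $Y=T(u_lu_l)-T(u_l)T(u_l)$. By (\ref{T1}) and $\nabla u_l\cdot\nabla u_l=2d$, we have $Y=\hbar d+\cO(\hbar^2)$. Its leading term cancels the
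constant $-d$ in $G_x$. So (\ref{R}) gives
\begin{equation}
(2\pi\hbar)^d\int_M{\cal R}_x(s_x)\le C\hbar{\cal F}\ .
\end{equation}
Now (\ref{point}) gives the second inequality of (\ref{rellich}). It also bounds $\check\psi$, and the part of $d\check\psi$ that comes from the first
argument of the kernel. The second argument is treated by applying the result to $\psi^\dagger$. This proves (\ref{rellich}).

Let now $\psi_n$ be fermions with $\|\psi_n\|+\|\DGW\psi_n\|$ bounded. Since $[T(u_l),\hat e]=\cO(\hbar)$, and likewise for $\hat e'$, (\ref{gA}) gives
\begin{equation}
[T(u_l),\psi_n]=\Op\bigl(u_l(x)-u_l(y)\bigr)\psi_n+\cO(\hbar)\ .
\end{equation}
This is $\cO(\hbar)$ by (\ref{first}) and (\ref{elliptic}). Thus ${\cal F}$ is bounded for every spinor and bundle component of $\psi_n$. By Rellich's
theorem, a subsequence of $\check\psi_n$ converges in $L^2$ to some $\psi_\infty$, and $\limsup\|\psi_n\|\le\|\psi_\infty\|_{L^2}$.

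For smooth $\varphi$ we have $\langle T(\varphi),\psi_n\rangle=\langle\varphi,\check\psi_n\rangle_{L^2}$ exactly. Also
$\langle T(\varphi),T(\varphi')\rangle\to\langle\varphi,\varphi'\rangle_{L^2}$ by (\ref{T1}) and (\ref{T2}). Hence
\begin{equation}
\limsup\|\psi_n-T(\varphi)\|\le\|\psi_\infty-\varphi\|_{L^2}\ .
\end{equation}
Since smooth functions are dense, the inner products of two such sequences converge to those of their limits. Finally, $\psi_n$ is asymptotically orthogonal
to $T(q\varphi)$, $T((1-e)\varphi)$ and $T(\varphi(1-e'))$. So $\psi_\infty$ is a section of $S\otimes{\rm Hom}(E',E)$.

\subsection{Eigenvalues}

Let $\varphi_1,\ldots,\varphi_\ell$ be a complete orthonormal set of eigenfunctions of $\cD$ with eigenvalues $\lambda_j\in I$. Let $\Omega$ be the spectral
projector of $\DGW$ for $I$.

Since $\lambda_j$ is interior to $I$, the vector $\psi=(\DGW-\lambda_j)^{-1}(1-\Omega)Q\varphi_j$ has $\|\psi\|+\|\DGW\psi\|$ bounded. Inserting it in
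(\ref{consist}) gives
\begin{equation}
\|(1-\Omega)Q\varphi_j\|^2=\cO(\hbar)\ .
\end{equation}
The vectors $\Omega Q\varphi_j$ are therefore asymptotically orthonormal, and the rank of $\Omega$ is at least $\ell$.

Suppose that the rank exceeds $\ell$ for infinitely many $n$. Take $\ell+1$ orthonormal eigenvectors in the range of $\Omega$. Along a subsequence their
eigenvalues converge, and by the previous subsection the vectors converge to $\ell+1$ orthonormal sections. By (\ref{consist}) these are weak eigenfunctions of
$\cD$ with eigenvalues in the closure of $I$. By ellipticity they are smooth eigenfunctions, which contradicts the definition of $\ell$. So the rank equals $\ell$
for large $n$, and the $\Omega Q\varphi_j$ form a basis of the range.

We finally apply this to a small interval that contains only one eigenvalue $\lambda$ of $\cD$. Let $\psi$ be a normalized eigenvector of $\DGW$ whose eigenvalue
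$\lambda'$ lies in this interval. Then $\max_j|\langle Q\varphi_j,\psi\rangle|$ is bounded away from zero, while (\ref{consist}) gives
$(\lambda'-\lambda)\langle Q\varphi_j,\psi\rangle=\cO(\hbar)$. This proves (\ref{conv}).

\end{document}
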